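\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{hyp}{Assumption}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Efficient estimation for Gaussian fields with long memory on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gaussian fields whose covariance is a function of the adjacency operator of a graph. In an identifiable model, maximum likelihood is efficient on any graph, amenable or not, under a sharp moment condition that allows poles, zeros and jumps of the spectral density. Whittle's formula for the information is valid exactly for F{\o}lner observation windows, and a debiased Whittle estimator is then efficient too.
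\end{abstract}

\tableofcontents

\section*{Introduction}

Data collected on a network usually come as a single realization, seen through a finite window. A natural model is a centered Gaussian field with covariance $f_\theta(W)$, where $W$ is the weighted adjacency operator of the network and $f_\theta$ is a spectral density. On $\Z$, this is a stationary time series. On other graphs the boundary of the window can be large, and it becomes the main obstacle to estimating $\theta$.

Espinasse, Gamboa and Loubes \cite{EGL} introduced this statistical problem. Their main result, \cite[Theorem 3.2]{EGL}, is the asymptotic normality and efficiency of a corrected Whittle estimator. It requires an amenable graph with finitely many local spectral measures, and convergence of the empirical spectral measure faster than the inverse square root of the sample size. The densities must be analytic and bounded above and below, and the model must be a finite autoregression or moving average. They name long memory and more general graphs as the two directions left open.

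\vskip .1in
Each direction has been studied separately. For well conditioned covariance matrices, the theory of the exact likelihood goes back to Mardia and Marshall \cite{MM}; see also \cite{Bachoc}. For long memory, the general results on the exact likelihood that we know concern consecutive observations on $\Z$, with one power-type singularity and a density differentiable elsewhere \cite{Dahlhaus,LRR,CGLL,TYZ}. Chong and Mies \cite{CM} extend them to arrays and correct a Toeplitz norm bound used in earlier proofs. We do not need that bound. On lattices, the boundary bias of Whittle's estimator was treated in \cite{Guyon,DK}, and strongly dependent fields in \cite{LL}. Sykulski et al.\ \cite{SOGLE} and Guillaumin et al.\ \cite{GSOS} remove the bias by using the expected periodogram, an idea that we borrow. Szeg\H{o} theorems along F{\o}lner sequences are found in \cite{Bedos,NP,Austin}.

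\vskip .1in
In this paper we treat both directions at once. We prove local asymptotic normality and efficiency of maximum likelihood on an arbitrary graph, with no regularity of the density in the spectral variable. The main tool is a H\"older inequality for the Fisher information that holds for every window (Lemma \ref{l:holder}). We then show that a F{\o}lner condition is necessary and sufficient for Whittle's formula. Under this condition we construct an efficient Whittle estimator for long memory models, with no homogeneity of the graph, no rate of convergence and no finite order structure. Without it, an efficient estimator that is asymptotically linear in the periodogram need not exist.

\vskip .1in
Section \ref{s:def} collects the tools, and Section \ref{s:spec} defines the fields and their periodogram. The results are Theorems \ref{t:mle} to \ref{t:no} in Section \ref{s:main}. Section \ref{s:disc} discusses the assumptions and their sharpness, and Section \ref{s:ex} gives examples. The Szeg\H{o} type lemmas and the remaining proofs are in Section \ref{s:app}.

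\section{Definitions and useful properties for spectral analysis}\label{s:def}

\subsection{Graphs, windows and Toeplitz matrices}

A graph is a pair $\mathbf G=(G,W)$, where $G$ is countable and $W$ is a real symmetric operator on $l^2(G)$ of norm at most $1$. Two vertices $i,j$ are neighbors if $W_{ij}\neq0$. The degree need not be bounded. The signed measures $\mu_{ij}$ on $\operatorname{Sp}(W)$ are defined by $\int g\dd\mu_{ij}=g(W)_{ij}$.

The \emph{windows} are arbitrary finite sets $G_n\subset G$ with $m=m_n=|G_n|\to\infty$. Let $P:\R^{G_n}\to l^2(G)$ be extension by zero, and $P^\perp=I-PP^*$. Set
$$\mu_n=\frac1m\sum_{i\in G_n}\mu_{ii},\qquad \rho_n(\lambda)=\Big(\frac{\mathrm d\mu_{ij}}{\mathrm d\mu_n}(\lambda)\Big)_{i,j\in G_n}.$$
We choose a version of $\rho_n$ that is positive semidefinite with trace $m$ at every $\lambda$. For $g\in L^1(\mu_n)$, define
$$\K(g)=\int g\,\rho_n\dd\mu_n .$$
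This equals $P^*g(W)P$ when $g$ is bounded. For each unit vector $v$, the map $g\mapsto v^T\K(g)v$ is integration against a probability measure.

Write $\tr=m^{-1}\Tr$. For an operator $A$ defined on $\R^{G_n}$, put $\|A\|_q=(\tr|A|^q)^{1/q}$, and let $\|A\|_\infty$ be the operator norm. H\"older's inequality $\|AB\|_r\le\|A\|_q\|B\|_s$, with $1/r=1/q+1/s$, holds for all exponents in $(0,\infty]$ \cite[Theorem 3.3.14]{HJ}. The $L^q(\mu_n)$ norm is written $\|g\|_{n,q}$. Jensen's inequality in an eigenbasis gives $\|\K(g)\|_q\le\|g\|_{n,q}$ for $q\ge1$.

\subsection{Boundary effects and function spaces}

For $g\in L^2(\mu_n)$, define the seminorm $\gamma_n(g)=\|P^\perp g(W)P\|_2\le\|g\|_{n,2}$. We have
\begin{equation}\label{e:hom}
\K(wg)-\K(w)\K(g)=\big(P^\perp w(W)P\big)^*\big(P^\perp g(W)P\big).
\end{equation}
This matrix has $\|\cdot\|_1\le\gamma_n(w)\gamma_n(g)$ and $\|\cdot\|_2\le\|w\|_\infty\gamma_n(g)$. Also $\gamma_n(g)^2=\|g\|_{n,2}^2-\|\K(g)\|_2^2$. For $g(\lambda)=\lambda$ we get
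$$\beta_n:=\gamma_n(\lambda)^2=\frac1m\sum_{i\in G_n,\ j\notin G_n}W_{ij}^2 .$$
The windows are \emph{F{\o}lner} if $\beta_n\to0$, as in \cite{Bedos}. If $\delta_n$ is the number of vertices of $G_n$ with a neighbor outside $G_n$, then $\beta_n\le\delta_n/m$.

Let $\|g\|_*=\sup_n\|g\|_{n,1}$, and let $\cL$ be the closure of the bounded Borel functions for this norm. It is the space of functions uniformly integrable with respect to $(\mu_n)$. Let $\cC$ be the closed subspace of those $g\in\cL$ for which
$$\inf_{\varphi\text{ continuous}}\ \limsup_n\|g-\varphi\|_{n,1}=0 .$$
A Lipschitz function of finitely many elements of $\cC$ is in $\cC$. On a vertex-transitive graph, $\mu_n=\mu$ is fixed and $\cL=\cC=L^1(\mu)$. If $\mu_n\to\mu$ weakly, then $\cC$ contains every $g\in\cL$ that is continuous $\mu$-almost everywhere.

\subsection{Quadratic forms and suprema}

For a standard Gaussian vector $\xi$ in $\R^{G_n}$ and a symmetric matrix $A$, put $Q(A)=\xi^TA\xi-\Tr A$. Then
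\begin{equation}\label{e:chaos}
\E\,Q(A)Q(B)=2m\tr AB,\qquad \big(\E|Q(A)|^k\big)^{1/k}\le C_k\sqrt m\,\|A\|_2 .
\end{equation}
For Gaussian polynomials of degree at most two, convergence in probability implies convergence in $L^2$ \cite[Chapters 5 and 6]{Janson}. By Lyapunov's theorem, $Q(A_n)$ divided by its standard deviation tends to $\mathcal N(0,1)$ if $\|A_n\|_\infty=o(\sqrt m\|A_n\|_2)$.

Let $\Theta\subset\R^d$ be compact and convex with nonempty interior, and fix $k>d$. Let $B$ be the intersection of $\Theta$ with a ball of radius $r\le2\operatorname{diam}\Theta$ centered in $\Theta$. Its volume is at least $cr^d$. Morrey's inequality (\cite[Lemma 7.16]{GT} followed by H\"older's inequality) states that, for $v$ of class $C^1$,
\begin{equation}\label{e:morrey}
\sup_{x,y\in B}|v(x)-v(y)|^k\le Cr^{k-d}\int_B|\nabla v|^k .
\end{equation}

\section{Spectral definition of the fields and of the periodogram}\label{s:spec}

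\begin{defi}
A centered Gaussian field has spectral density $f\in\cL$, $f>0$, if its restriction $X_n$ to each $G_n$ has covariance $\K(f)$. The periodogram of $z\in\R^{G_n}$ is $I_n(z,\lambda)=z^T\rho_n(\lambda)z/m$.
\end{defi}

On $\Z$, with $\lambda=\cos\omega$, these are the usual notions. In general $z^T\K(w)z=m\int wI_n(z,\cdot)\dd\mu_n$. A centered vector with covariance $A$ has expected periodogram
$$\K^*(A)(\lambda)=\tr\big(A\rho_n(\lambda)\big).$$
The map $\K^*$ is positive, sends $I$ to $1$, and is the adjoint of $\K$:
$$\tr(\K(w)A)=\int w\,\K^*(A)\dd\mu_n .$$
Hence $\sup|\K^*(A)|\le\|A\|_\infty$ and $\|\K^*(A)\|_{n,2}\le\|A\|_2$. The operator $\mathcal S=\K^*\K$ plays the role of Fej\'er smoothing. Since $0\le\mathcal S\le1$ on $L^2(\mu_n)$,
\begin{equation}\label{e:fejer}
\|g-\mathcal Sg\|_{n,2}^2\le\langle g,g-\mathcal Sg\rangle=\gamma_n(g)^2 .
\end{equation}
Finally, the scores will be expressed through the positive unital map
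$$T_f(g)=\K(f)^{-1/2}\,\K(fg)\,\K(f)^{-1/2}.$$

\section{Convergence of exact and approximate likelihood estimators}\label{s:main}

\subsection{Framework and assumptions}

Let $(f_\theta)_{\theta\in\Theta}$ be a family of spectral densities, and let the true value $\theta_0$ be interior to $\Theta$. Put
$$\Sigma_\theta=\K(f_\theta),\qquad T_\theta=T_{f_\theta},\qquad h_\theta=\nabla f_\theta/f_\theta,\qquad t=\theta-\theta_0 .$$
The subscript $0$ stands for $\theta_0$, and $h=h_{\theta_0}$ has coordinates $h_j$. The positive constants $c,C$ do not depend on $n$ or $\theta$, and $n$ is taken large enough.

\begin{hyp}\label{h:reg}
The map $\theta\mapsto f_\theta$ is $C^1$ from $\Theta$ to $\cL$. For some $a\in(0,\infty]$ and for $p=2+2/a$,
$$\sup_{n,\theta}\|1/f_\theta\|_{n,a}<\infty,\qquad \lim_{M\to\infty}\ \sup_{n,\theta}\int_{|h_\theta|>M}f_\theta|h_\theta|^p\dd\mu_n=0 .$$
\end{hyp}

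Call $g\in\cL$ \emph{visible} if $\liminf_n\|\K(g)\|_1>0$.

\begin{hyp}\label{h:id}
The functions $f_\theta-f_{\theta_0}$, for $\theta\ne\theta_0$, and $u\cdot\nabla f_{\theta_0}$, for $u\neq0$, are visible.
\end{hyp}

For the usual windows, this is ordinary identifiability.

\begin{lem}\label{l:vis}
(a) If $\beta_n\to0$, then $g\in\cC$ is visible if and only if $\liminf_n\|g\|_{n,1}>0$.

(b) Suppose that $\mathbf G$ is connected, has finite degree, and has finitely many orbits under its weight-preserving automorphisms. Let $G_n$ be the ball of radius $n$ around a fixed vertex. Then $g\in\cL$ is visible unless it vanishes $\mu_{ii}$-almost everywhere for every $i$.
\end{lem}

Let $\hat\theta_n$ maximize over $\Theta$ the log-likelihood
$$L_n(\theta)=-\tfrac12\big(\log\det\Sigma_\theta+X_n^T\Sigma_\theta^{-1}X_n\big).$$
With $\xi=\Sigma_0^{-1/2}X_n$ and $T_j=T_0(h_j)$, the normalized score and the Fisher information per vertex are
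$$\Delta_n=\frac{\nabla L_n(\theta_0)}{\sqrt m}=\Big(\frac{Q(T_j)}{2\sqrt m}\Big)_j,\qquad J_n=\operatorname{Cov}(\Delta_n)=\Big(\frac12\tr T_jT_l\Big)_{j,l}.$$
We call an estimator $\theta_n$ \emph{efficient} if
$$\sqrt m(\theta_n-\theta_0)=J_n^{-1}\Delta_n+o_\Prob(1).$$
Under local asymptotic normality, such an estimator is regular and attains H\'ajek's bound along every subsequence on which $J_n$ converges \cite[Chapter II]{IH}.

The Whittle estimator needs one more derivative in $\theta$, and a filter that absorbs the poles.

\begin{hyp}\label{h:filter}
There is a function $F$ such that, for all $\theta,\theta'$,
$$f_\theta+|\nabla f_\theta|\le CF,\qquad|\nabla f_\theta-\nabla f_{\theta'}|\le CF|\theta-\theta'|,$$
and one of the following holds.
\begin{itemize}
\item[(E)] $F\in\cC$ and $F\ge1$.
\item[(P)] $F=\chi^{-2}$ for a polynomial $\chi$ with $\lim_{s\to0}\limsup_n\mu_n(|\chi|<s)=0$. Moreover the degree of $\mathbf G$ is bounded and $\delta_n=o(m)$.
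\end{itemize}
\end{hyp}

In case (E), put $\Pi=\K(F)^{-1/2}$ and $U=F^{1/2}(W)P\Pi$. In case (P), put $\Pi=O\K(\chi)$ and $U=PO$, where $O$ is the diagonal projection onto the vertices whose ball of radius $\deg\chi$ lies in $G_n$. In both cases $\|U\|_\infty\le1$. With $g_\theta=f_\theta/F$, the filtered data $Z_n=\Pi X_n$ have covariance and expected periodogram
$$\Gamma_\theta=\Pi\Sigma_\theta\Pi^T=U^*g_\theta(W)U,\qquad \bar g_\theta=\K^*(\Gamma_\theta).$$
Let $\tilde\theta_n$ maximize over $\Theta$ the \emph{debiased Whittle likelihood}
$$\tilde L_n(\theta)=-\frac m2\int\Big(\log(\bar g_\theta+\varepsilon_n)+\frac{I_n(Z_n,\cdot)+\varepsilon_n}{\bar g_\theta+\varepsilon_n}\Big)\dd\mu_n .$$
We speak of the \emph{bounded case} when $F=1$ and $\inf_{\theta,\lambda}f_\theta(\lambda)>0$. Then $Z_n=X_n$ and we take $\varepsilon_n=0$. Otherwise we take $\varepsilon_n=\tau_n^{1/4}$, where
$$\tau_n=m^{-1/2}+\|U-P\|_2+\sup_\theta\Big(\gamma_n(g_\theta)+\sum_j\gamma_n(\partial_jg_\theta)\Big).$$
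This number depends only on the graph, the window and the model. The filter $\Pi$ does not depend on $\theta$. In case (P) and in the bounded case, no matrix is inverted at all.

\subsection{Convergence and asymptotic optimality}

The first theorem assumes nothing about the graph beyond Assumptions \ref{h:reg} and \ref{h:id}.

\begin{thm}\label{t:mle}
Under Assumptions \ref{h:reg} and \ref{h:id}, we have $cI\le J_n\le CI$, and $J_n^{-1/2}\Delta_n$ tends to $\mathcal N(0,I)$ in distribution. Uniformly for $u$ in compact sets,
\begin{equation}\label{e:lan}
L_n(\theta_0+u/\sqrt m)-L_n(\theta_0)=u\cdot\Delta_n-\tfrac12u^TJ_nu+o_\Prob(1).
\end{equation}
The estimator $\hat\theta_n$ is efficient, and $\Prob(\sqrt m|\hat\theta_n-\theta_0|\ge x)\le Ce^{-cx^2}$ for all $x\geq0$.
\end{thm}

\begin{proof}
Put $\ell(\theta)=\exp(L_n(\theta)-L_n(\theta_0))$. We use three lemmas, proved in Section \ref{ss:mle}.

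\begin{lem}\label{l:sep}
We have $\|\Sigma_\theta-\Sigma_0\|_1\ge c|t|$ and $\E\,\ell(\theta)^{1/2}\le e^{-cm|t|^2}$ on $\Theta$, and $J_n\ge cI$.
\end{lem}

\begin{lem}\label{l:tail}
We have $\E\sup\{\ell(\theta)^{1/2}:\sqrt m|t|\ge x\}\le Ce^{-cx^2}$.
\end{lem}

\begin{lem}\label{l:lan}
The expansion \eqref{e:lan} holds.
\end{lem}

By Corollary \ref{c:split}, $\|T_j\|_2\le C$ and $\|T_j\|_\infty=o(\sqrt m)$. Together with $J_n\ge cI$, this gives the bounds on $J_n$ and the central limit theorem. Since $\ell(\hat\theta_n)\ge1$, Lemma \ref{l:tail} gives the tail bound. In particular $\hat u=\sqrt m(\hat\theta_n-\theta_0)$ is tight, and so is $u^*=J_n^{-1}\Delta_n$. Comparing \eqref{e:lan} at $\hat u$ and at $u^*$ gives $(\hat u-u^*)^TJ_n(\hat u-u^*)\le o_\Prob(1)$.
\end{proof}

The F{\o}lner condition enters only when one computes the information.

\begin{thm}\label{t:formula}
Suppose that Assumption \ref{h:reg} holds, that $f_\theta\in\cC$ for all $\theta$, and that $\beta_n\to0$. Then Whittle's formula holds:
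\begin{equation}\label{e:formula}
J_n-\frac12\int hh^T\dd\mu_n\to0 .
\end{equation}
Conversely, if \eqref{e:formula} holds for the single model $f_\theta=1+\theta\lambda$ at $\theta_0=0$, then $\beta_n\to0$.
\end{thm}

\begin{proof}
Let $[x]_M$ be the truncation of $x$ to $[-M,M]$, and $h_j^M=[h_j]_M$. As $\cC$ is closed, $\partial_jf_0\in\cC$. The function $[\partial_jf_0/\max(f_0,s)]_M$ is a Lipschitz function of $(\partial_jf_0,f_0)$, and it equals $h_j^M$ outside $\{f_0<s\}$. The $\mu_n$-measure of this set tends to $0$ with $s$, uniformly in $n$. Hence $h_j^M\in\cC$. Lemma \ref{l:szego} and \eqref{e:hom} now give
$$\tr T_0(h_j^M)T_0(h_l^M)=\tr\K(h_j^M)\K(h_l^M)+o(1)=\int h_j^Mh_l^M\dd\mu_n+o(1).$$
By Lemma \ref{l:holder}, both $\|T_0(h_j-h_j^M)\|_2$ and $\|h_j-h_j^M\|_{n,2}$ tend to $0$ as $M\to\infty$, uniformly in $n$. This proves \eqref{e:formula}.

In the model $1+\theta\lambda$, we have $2J_n=\|\K(\lambda)\|_2^2=\int\lambda^2\dd\mu_n-\beta_n$, which proves the converse.
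\end{proof}

We turn to the Whittle estimator. Put
$$b_\theta=\frac1{\bar g_\theta+\varepsilon_n},\qquad \bar h=b_0\nabla\bar g_0,\qquad H_n=\frac12\int\bar h\bar h^T\dd\mu_n,\qquad\tilde\Delta_n=\frac{\nabla\tilde L_n(\theta_0)}{\sqrt m},$$
and let $V_n=\operatorname{Cov}(\tilde\Delta_n)$.

\begin{thm}\label{t:whittle}
Suppose that Assumptions \ref{h:reg}, \ref{h:id} and \ref{h:filter} hold.
\begin{itemize}
\item[(i)] If $\beta_n\to0$ and $f_\theta\in\cC$ for all $\theta$, then $\tilde\theta_n$ is efficient.
\item[(ii)] In the bounded case, for any windows, $H_n$ and $V_n$ lie between $cI$ and $CI$, and $V_n^{-1/2}H_n\sqrt m(\tilde\theta_n-\theta_0)$ tends to $\mathcal N(0,I)$ in distribution.
\end{itemize}
\end{thm}

\begin{proof}
Let $\psi(x)=x-1-\log x$ and $\cD(\theta)=\int\psi(b_\theta/b_0)\dd\mu_n$. We use two lemmas, proved in Section \ref{ss:whittle}.

\begin{lem}\label{l:contrast}
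In both settings, $\cD(\theta)\ge c|t|^2$ and $H_n\ge cI$. Uniformly for bounded $u$, $m\cD(\theta_0+u/\sqrt m)=u^TH_nu+o(1)$. Uniformly on $\Theta$,
$$\tilde L_n(\theta)-\tilde L_n(\theta_0)=\sqrt m\,t\cdot\tilde\Delta_n-\frac m2\cD(\theta)+o_\Prob(1)(1+m|t|^2).$$
\end{lem}

\begin{lem}\label{l:score}
In setting (i), $H_n-J_n\to0$ and $\E|\tilde\Delta_n-\Delta_n|^2\to0$. In setting (ii), $H_n\le CI$, $cI\le V_n\le CI$, and $V_n^{-1/2}\tilde\Delta_n$ tends to $\mathcal N(0,I)$.
\end{lem}

At $\tilde u=\sqrt m(\tilde\theta_n-\theta_0)$ these lemmas give
$$0\le O_\Prob(1)|\tilde u|-c|\tilde u|^2+o_\Prob(1)(1+|\tilde u|^2),$$
so $\tilde u$ is tight. On compact sets the contrast equals $u\cdot\tilde\Delta_n-\frac12u^TH_nu+o_\Prob(1)$. As in Theorem \ref{t:mle}, it follows that $\tilde u=H_n^{-1}\tilde\Delta_n+o_\Prob(1)$. Lemma \ref{l:score} concludes.
\end{proof}

\begin{cor}\label{c:limit}
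In setting (i), suppose that $\mu_n\to\mu$ weakly and that $h$ is continuous $\mu$-almost everywhere. Then $\sqrt m(\hat\theta_n-\theta_0)$ and $\sqrt m(\tilde\theta_n-\theta_0)$ both converge in distribution to
$$\mathcal N\Big(0,\Big(\frac12\int\nabla\log f_{\theta_0}\,(\nabla\log f_{\theta_0})^T\dd\mu\Big)^{-1}\Big).$$
\end{cor}

\begin{proof}
By Corollary \ref{c:split}, $|h|^2$ is uniformly integrable, so the integral in \eqref{e:formula} converges.
\end{proof}

One might hope that a better choice of weights would remove the F{\o}lner condition from (i). This is false, already for a first order autoregression.

\begin{thm}\label{t:no}
Let $\mathbf G$ be infinite, connected and vertex-transitive, of finite degree. Let $G_n$ be the ball of radius $n$ around a fixed vertex. Take $f_\theta=(1-\theta\lambda)^{-1}$, $\Theta=[-\frac12,\frac12]$ and $0<\theta_0<\frac12$. If $\beta_n\not\to0$, in particular if $\mathbf G$ is not amenable, then no efficient estimator has the form
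$$\sqrt m(\theta_n-\theta_0)=X_n^T\K(w_n)X_n-c_n+o_\Prob(1)$$
with deterministic functions $w_n$ and constants $c_n$.
\end{thm}

\begin{proof}
By Lemma \ref{l:vis}(b), Theorem \ref{t:mle} applies. Put $Y=P^\perp WP$ and $W'=P^\perp WP^\perp$. The Schur complement formula gives
$$\Sigma_\theta^{-1}=I-\theta\K(\lambda)-\theta^2Y^*(I-\theta W')^{-1}Y .$$
So $2\sqrt m\Delta_n$ is the centered quadratic form in $X_n$ with matrix $\K(\lambda)+A$, where
$$A=Y^*\phi(W')Y,\qquad\phi(x)=\frac{\theta_0(2-\theta_0x)}{(1-\theta_0x)^2}\ge\theta_0\quad\text{on }[-1,1].$$
Thus $\tr A\ge\theta_0\beta_n$. Also $A_{ii}=0$ on $G_{n-1}$, and $|G_{n-1}|\ge cm$.

Suppose that an efficient estimator of the stated form exists. Since $\Sigma_0\ge cI$, \eqref{e:chaos} and the sentence after it show that $\|\K(w'_n)-A\|_2\to0$ for some functions $w_n'$. By transitivity, $\K(w'_n)$ has a constant diagonal, say $y_n$. The diagonal entries in $G_{n-1}$ force $y_n\to0$, and the trace forces $y_n-\tr A\to0$. Hence $\beta_n\to0$, a contradiction.
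\end{proof}

\section{Discussion}\label{s:disc}

\paragraph{Comparison with earlier results.} Under the hypotheses of \cite[Theorem 3.2]{EGL}, with identifiability understood in $L^1(\mu)$, we are in the bounded case and Corollary \ref{c:limit} applies. We therefore obtain the same limit law, with a different boundary correction. Assumptions 3.4 and 3.5 of \cite{EGL}, the rate in their Assumption 3.6, analyticity and the $AR_P$ or $MA_P$ restriction are all dropped. Their Assumption 3.3 serves only to name the limit. The exact estimator, which is shown there to be consistent, is now efficient as well.

On $\Z$, the usual long memory conditions \cite{LRR,CGLL,TYZ} read $c|\omega|^{-\alpha(\theta)+\iota}\le f_\theta$ and $f_\theta+|\nabla f_\theta|\le C|\omega|^{-\alpha(\theta)-\iota}$ for every $\iota>0$, with $\alpha$ continuous and $\alpha<1$. They imply Assumption \ref{h:reg} for small $a$. So for centered series we need no derivative in $\omega$, and only one in $\theta$ for the exact likelihood. Several poles are allowed, and so are missing observations as long as Assumption \ref{h:id} holds.

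\paragraph{Sharpness of the moment condition.} Take $G=\Z$, $G_n=\{1,\dots,n\}$ and $\lambda=\cos\pi x$, so that $x$ is uniform on $(0,1)$ under $\mu_n$. Given $f>0$ and $h$ with $f,fh\in L^1$, the family $f_\theta=f(1+\frac12\sin2\theta h)$ is $C^1$ in $L^1$. At $\theta_0=0$ it has score function $h$, and $|h_\theta|\le2|h|$.

First, the exponent $2+2/a$ cannot be lowered. Let $1\le p<2+2/a$. Choose $\alpha\in[0,1/a)$ with $p<2+2\alpha$, or $\alpha=0$ if $a=\infty$. With $f=x^\alpha$ and $h=x^{-1/2}$, Assumption \ref{h:reg} holds with this smaller $p$. But Lemma \ref{l:szego} gives
$$2J_n\ge\|T_f([h]_M)\|_2^2\to\int[h]_M^2$$
for every $M$, so $J_n\to\infty$.

Second, the weight $f_\theta$ in the integral cannot be removed, even if $f\ge1$ and $h$ has moments of all orders. Take integers $n_1\geq2$ and $n_k\ge e^{16n_{k-1}}$. Put $A_k=(e^{-n_k},2e^{-n_k})$ and
$$f=1+\sum_kn_k^{-1}e^{n_k}\ind_{A_k},\qquad h=\sum_kn_k^{3/4}\ind_{A_k}.$$
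For $n=n_k$ with $k$ large, test against the constant unit vector $v$. The corresponding Fej\'er kernel has integral $1$, is at most $n$, and is at least $n/2$ on $A_k$. So $v^T\K(fh)v\ge n^{3/4}/2$ and $v^T\K(f)v\le n^{1/16}+3$. Hence $J_n\ge\|T_f(h)\|_\infty^2/(2n)\ge cn^{3/8}$ along this subsequence, although $\int h^2<\infty$.

\paragraph{What is not covered.} We do not treat information of smaller order than $m$, poles of unknown location, an unknown mean, or the arrays of \cite{CM}. In case (E) one matrix square root must be computed, once for all $\theta$. The choice of $\varepsilon_n$ has not been optimized.

\section{Examples}\label{s:ex}

\paragraph{Fractional fields.} Suppose that $\sup_n\int|\lambda-\lambda_0|^{-s}\dd\mu_n<\infty$ for some $s>0$. Let $f_\theta=\sigma^2|\lambda-\lambda_0|^{-\alpha}$, with $(\sigma^2,\alpha)$ in a compact rectangle of $(0,\infty)\times(-\infty,s)$. Then $f_\theta\in\cC$, and Assumption \ref{h:reg} holds for small $a$. Assumption \ref{h:filter}(E) holds with $F=1+|\lambda-\lambda_0|^{-s'}$, for $s'<s$ close to $s$. For bounded degree and $\delta_n=o(m)$, so does (P), with $\chi=(\lambda-\lambda_0)^r$ and $2r\ge s$.

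On $\Z^\nu$ with $\lambda_0=1$, every $s<\nu/2$ is allowed. Both estimators are thus efficient in the whole range $\alpha<\nu/2$ where the field exists, in every dimension and for F{\o}lner windows of any shape.

\paragraph{Random graphs.} Give the edges of $\Z^\nu$ stationary ergodic weights in $[0,1/(2\nu)]$, as in percolation, and let $G_n$ be centered boxes. Then $\beta_n\to0$. By the ergodic theorem, $\int g\dd\mu_n\to\int g\dd\mu$ almost surely for each $g\in L^1(\mu)$, where $\mu$ is the mean of $\mu_{00}$. Corollary \ref{c:limit} applies, for almost every graph, to identifiable bounded models continuous in $\lambda$. It also applies to the fractional model when $\int|\lambda-\lambda_0|^{-s}\dd\mu<\infty$ and $f_\theta$ is identifiable in $L^1(\mu)$.

\paragraph{Regular trees.} Let $W$ be the adjacency operator of the $(q+1)$-regular tree divided by $q+1$, with $q\ge2$, and let $G_n$ be balls. The spectral edge is $\lambda_0=2\sqrt q/(q+1)$, and Theorem \ref{t:mle} covers the fractional model for all $\alpha<3/2$. For any model satisfying Assumption \ref{h:reg}, Whittle's formula is replaced by
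$$(J_n)_{jl}\to\frac{(q-1)^2}2\sum_{k\ge1}q^{-k-1}\Tr\big(B_k(f_0)^{-1}B_k(\partial_jf_0)B_k(f_0)^{-1}B_k(\partial_lf_0)\big),$$
where $B_k(g)$ is the $k\times k$ matrix with entries $\frac2\pi\int_0^\pi g(\lambda_0\cos x)\sin rx\sin sx\dd x$.

Indeed, each zero-sum vector on the children of a vertex generates a subspace on which $W$ acts as the half-line Jacobi matrix with off-diagonal entries $\lambda_0/2$. Together with the radial functions, these subspaces give an orthogonal decomposition that reduces both $W$ and $PP^*$. For $k<n$ there are $(q^2-1)q^{n-k-1}\sim m(q-1)^2q^{-k-1}$ blocks of size $k$ in the window. The blocks of size larger than $k_0$ occupy a fraction of the dimension that is small for large $k_0$. By Corollary \ref{c:split}, their contribution is small too.

\section{Appendix}\label{s:app}

\subsection{Szeg\H{o} type lemmas}

The first lemma says that $T_f$ obeys the scalar H\"older inequality, with the same constant, on every window. The eigenvalue form of Jensen's inequality used in its proof is classical \cite{BK}.

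\begin{lem}\label{l:holder}
Let $f>0$ be in $L^1(\mu_n)$, let $a\in(0,\infty]$ and $p=2+2/a$. Then $\|\K(f)^{-1}\|_a\le\|1/f\|_{n,a}$, and
$$\max\big(\|T_f(g)\|_2,\|g\|_{n,2}\big)^p\le\|1/f\|_{n,a}\int f|g|^p\dd\mu_n .$$
\end{lem}

\begin{proof}
If $v$ is a unit eigenvector of $\K(f)$ with eigenvalue $\sigma$, Jensen's inequality gives $\sigma^{-a}\le v^T\K(f^{-a})v$. Summing over an eigenbasis proves the first claim for finite $a$, and the case $a=\infty$ is clear. The bound on $\|g\|_{n,2}$ is H\"older's inequality applied to $g^2=(f|g|^p)^{2/p}f^{-2/p}$.

We have $-T_f(|g|)\le T_f(g)\le T_f(|g|)$. Comparing diagonal entries in an eigenbasis of $T_f(g)$ gives $\|T_f(g)\|_2\le\|T_f(|g|)\|_2$. So we may assume $g\ge0$.

Let $t_1\ge t_2\ge\cdots$ be the eigenvalues of $T_f(g)$, and let $v$ be a unit vector in the span of the first $k$ eigenvectors. Jensen's inequality gives $v^TT_f(g^p)v\ge(v^TT_f(g)v)^p\ge t_k^p$. By the min-max principle, the $k$-th eigenvalue of $T_f(g^p)$ is at least $t_k^p$. Since $p/2=1+1/a$, H\"older's inequality for matrices yields
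$$\|T_f(g)\|_2^p\le\|T_f(g^p)\|_{2/p}\le\|\K(f)^{-1/2}\|_{2a}^2\,\|\K(fg^p)\|_1\le\|1/f\|_{n,a}\int fg^p\dd\mu_n.\qedhere$$
\end{proof}

\begin{cor}\label{c:split}
Under Assumption \ref{h:reg}, the following hold uniformly in $n$, $\theta$ and unit vectors $u$.
\begin{itemize}
\item[(a)] The proportion of eigenvalues of $\Sigma_\theta$ below $s$, and $\mu_n(f_\theta<s)$, are at most $\omega(s)$, where $\omega(s)\to0$ as $s\to0$.
\item[(b)] For each $\eta>0$ there is $M$ such that $\|h_\theta\ind_{|h_\theta|>M}\|_{n,2}\le\eta$ and $T_\theta(u\cdot h_\theta)=A+B$, with $\|A\|_\infty\le M$ and $\|B\|_2\le\eta$.
\item[(c)] $\|T_\theta(u\cdot h_\theta)\|_2\le C$ and $\|T_\theta(u\cdot h_\theta)\|_\infty\le\kappa_n\sqrt m$, where $\kappa_n\to0$.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) is Markov's inequality. For (b), split $h_\theta$ according to whether $|h_\theta|\le M$, and apply Lemma \ref{l:holder} to the remainder. Part (c) follows from (b) and $\|B\|_\infty\le\sqrt m\|B\|_2$.
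\end{proof}

\begin{lem}\label{l:szego}
Suppose that $\beta_n\to0$. Then $\gamma_n(g)\to0$ for every bounded $g\in\cC$. Let $f\in\cC$ be positive, with $\sup_n\|1/f\|_{n,a}<\infty$ for some $a>0$. Then the isometry $U_f=f^{1/2}(W)P\K(f)^{-1/2}$ satisfies $\|U_f-P\|_2\to0$. Consequently, for bounded $g$,
$$\|T_f(g)-\K(g)\|_2\le2\|g\|_\infty\|U_f-P\|_2\to0 .$$
\end{lem}

\begin{proof}
Inserting $PP^*+P^\perp$ in $P^\perp W^kWP$ gives $\gamma_n(\lambda^{k+1})\le\gamma_n(\lambda^k)+\beta_n^{1/2}$. So $\gamma_n(g)\to0$ for polynomials, and then for continuous $g$. Since $\gamma_n\le\|\cdot\|_{n,2}$, this extends to bounded $g\in\cC$. It also extends to $g=\sqrt f$, because $|\sqrt f-\sqrt{\varphi_+}|^2\le|f-\varphi|$.

Put $\Sigma=\K(f)$ and $A=\K(\sqrt f)$. By \eqref{e:hom}, $A^2\le\Sigma$. The square root is operator monotone, so $D=\Sigma^{1/2}-A$ satisfies $0\le D\le\Sigma^{1/2}$. Moreover
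$$\tr D\Sigma^{1/2}\le\tr D(\Sigma^{1/2}+A)=\tr(\Sigma-A^2)=\gamma_n(\sqrt f)^2 .$$
In an eigenbasis of $\Sigma$, with eigenvalues $\sigma_k$,
$$\frac12\|U_f-P\|_2^2=1-\tr A\Sigma^{-1/2}=\frac1m\sum_k\frac{D_{kk}}{\sqrt{\sigma_k}}\le\frac{\#\{k:\sigma_k<s\}}m+\frac{\gamma_n(\sqrt f)^2}s .$$
By Lemma \ref{l:holder}, the first term tends to $0$ with $s$, uniformly in $n$. Let $n\to\infty$ and then $s\to0$. The last claim follows from $T_f(g)=U_f^*g(W)U_f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:vis}]
(a) We show that $\|g\|_{n,1}-\|\K(g)\|_1\to0$. This difference is nonnegative, and by approximation we may take $g$ continuous. With $w=g/(|g|+\eta)$, \eqref{e:hom} and Lemma \ref{l:szego} give
$$\|\K(g)\|_1\ge\tr\K(g)\K(w)=\int gw\dd\mu_n+o(1)\ge\|g\|_{n,1}-\eta+o(1).$$

(b) A nonzero signed measure with compact support has a nonzero moment. So there are an orbit $\Omega$ and an integer $k$ such that $y=\int\lambda^kg\dd\mu_{ii}\ne0$ for $i\in\Omega$. For $i\in\Omega\cap G_{n-k}$, the $i$-th column of $W^k$ is supported in $G_n$, so $(\K(g)\K(\lambda^k))_{ii}=y$. Hence $\|\K(g)\|_1\ge|y|\,|\Omega\cap G_{n-k}|/m$. Every vertex of $G_n$ is within a bounded distance of $\Omega\cap G_{n-k}$: move towards the center, and then to $\Omega$. As the degree is bounded, $|\Omega\cap G_{n-k}|\ge cm$.
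\end{proof}

\subsection{Proofs of the lemmas of Theorem \ref{t:mle}}\label{ss:mle}

The set $\{u\cdot\nabla f_\theta:|u|\le1,\ \theta\in\Theta\}$ is compact in $\cL$. So for each $\eta>0$ there is $M$ such that $\|(|\phi|-M)_+\|_*\le\eta$ for all $\phi$ in this set. This property is preserved by averaging. Integrating along the segment from $\theta_0$ to $\theta$ gives
\begin{equation}\label{e:ui}
f_\theta-f_0=\phi'+\phi'',\qquad|\phi'|\le M|t|,\qquad\|\phi''\|_*\le\eta|t| .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:sep}]
Put $D=\Sigma_\theta-\Sigma_0$. The maps $u\mapsto\|\K(u\cdot\nabla f_0)\|_1$ and $\theta\mapsto\|D\|_1$ are Lipschitz, uniformly in $n$. By Assumption \ref{h:id} and compactness, the first is bounded below on the unit sphere. Since $\|f_\theta-f_0-t\cdot\nabla f_0\|_*=o(|t|)$, we get $\|D\|_1\ge c|t|$ in a fixed neighborhood of $\theta_0$. Outside this neighborhood, the second map is bounded below by compactness. So $\|D\|_1\ge c_0|t|$ on $\Theta$.

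Put $S=\Sigma_\theta+\Sigma_0$ and $N=S^{-1/2}DS^{-1/2}$. Let $\Lambda$ be the spectral projection of $S$ on $[0,y]$. Then $\tr(I-\Lambda)\le\tr S/y\le C/y$. By \eqref{e:ui},
$$c_0|t|\le\|\Lambda D\Lambda\|_2+2\|(I-\Lambda)D\|_1\le y\|N\|_2+2|t|(CM/y+\eta).$$
Choose $\eta=c_0/8$ and then $y$ large. This gives $\|N\|_2\ge c|t|$. The Hellinger affinity of the two Gaussian laws is
$$\E\,\ell(\theta)^{1/2}=\frac{(\det\Sigma_0\det\Sigma_\theta)^{1/4}}{\det(S/2)^{1/2}}=\det(I-N^2)^{1/4}\le e^{-m\|N\|_2^2/4},$$
which proves the second claim. Finally, for fixed $n$ and $t=su$ with $s\to0$, we have $N/s\to\frac12T_0(u\cdot h)$. Hence $J_n\ge cI$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tail}]
We use a root of the likelihood ratio, in the manner of Ibragimov and Has'minskii \cite[Chapter I]{IH}. Put $Y(\theta)=1+|m^{-1/2}\nabla L_n(\theta)|^k$. Under the parameter $\theta$, each coordinate of the score is a form $\frac12Q(T_\theta(h_{\theta,j}))$. By \eqref{e:chaos} and Corollary \ref{c:split}(c), $\E\,\ell Y^4=\E_\theta Y^4\le C$. H\"older's inequality and Lemma \ref{l:sep} give
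$$\E\,\ell^{1/2}Y\le(\E\,\ell^{1/2})^{1/2}(\E\,\ell Y^4)^{1/4}\le Ce^{-cm|t|^2}.$$
Apply \eqref{e:morrey} to $v=\ell^{1/(2k)}$ on the ball $B$ of radius $m^{-1/2}$ around $\theta$. This gives $\ell(\theta)^{1/2}\le Cm^{d/2}\int_B\ell^{1/2}Y$. The expected supremum is therefore at most $C\int_{|u|\ge x-1}e^{-c|u|^2}\dd u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lan}]
Let $\theta=\theta_0+u/\sqrt m$ with $|u|\le R$. All estimates below are uniform in $u$. By Corollary \ref{c:split}(c), for each $v\ne0$ the function $\log v^T\Sigma_\theta v$ has gradient at most $\kappa_n\sqrt m$. So $Y=\Sigma_0^{-1/2}\Sigma_\theta\Sigma_0^{-1/2}-I$ satisfies $\|Y\|_\infty\le e^{R\kappa_n}-1\to0$.

Put $T_j(\theta)=\Sigma_0^{-1/2}\partial_j\Sigma_\theta\Sigma_0^{-1/2}$ and $D=T_j(\theta)-T_j$. We claim that $\|D\|_2\to0$. The matrix $T_j(\theta)$ is congruent to $T_\theta(h_{\theta,j})$ through $\Sigma_\theta^{1/2}\Sigma_0^{-1/2}$, whose squared norm is at most $2$. By Corollary \ref{c:split}(b), $D=A+B$ with $\|A\|_\infty\le3M$ and $\|B\|_2\le3\eta$. Let $\Lambda$ be the spectral projection of $\Sigma_0$ on $[s,\infty)$, and $D'=\Lambda D\Lambda$. Then
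\begin{align*}
\|D-D'\|_2&\le2\|(I-\Lambda)D\|_2\le6M\omega(s)^{1/2}+6\eta,\\
\|D'\|_1&\le s^{-1}\|\partial_jf_\theta-\partial_jf_0\|_*\to0,\\
\|D'\|_2^2&=\tr D'D\le3M\|D'\|_1+3\eta\|D'\|_2 .
\end{align*}
So $\limsup_n\|D\|_2\le6M\omega(s)^{1/2}+9\eta$. Letting $s\to0$ and then $\eta\to0$ proves the claim.

Integrating along the segment gives $\|\sqrt mY-\sum_lu_lT_l\|_2\to0$. Also, $B_j=(I+Y)^{-1}T_j(\theta)(I+Y)^{-1}$ satisfies $\|B_j-T_j\|_2\to0$. Differentiating $L_n$, we get
$$\frac{\partial_jL_n(\theta)}{\sqrt m}=\frac{\xi^TB_j\xi-\Tr\big((I+Y)^{-1}T_j(\theta)\big)}{2\sqrt m}=\frac{Q(B_j)}{2\sqrt m}-\frac12\tr(B_j\sqrt mY).$$
By \eqref{e:chaos}, this is the $j$-th coordinate of $\Delta_n-J_nu$, up to a term tending to $0$ in $L^k$. So the remainder in \eqref{e:lan} vanishes at $u=0$, and its gradient tends to $0$ in $L^k$. Inequality \eqref{e:morrey} concludes.
\end{proof}

\subsection{Proofs of the lemmas of Theorem \ref{t:whittle}}\label{ss:whittle}

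The functions $g_\theta$ and $\nabla g_\theta$ are bounded and Lipschitz in $\theta$ for the supremum norm, uniformly. Since $\Gamma_\theta=U^*g_\theta(W)U$, the same holds for $\Gamma_\theta$ in operator norm, and for $\bar g_\theta$.

Put $\varrho=\inf f_\theta$ in the bounded case and $\varrho=\varepsilon_n$ otherwise. Then $\bar g_\theta+\varepsilon_n$ and $g_\theta+\varepsilon_n$ lie in $[\varrho,C]$, and $\varrho\ge cm^{-1/8}$.

In setting (i) we have $\tau_n\to0$. Indeed, $\|U-P\|_2\to0$ by Lemma \ref{l:szego} in case (E), and because $\|U-P\|_2^2\le C\delta_n/m$ in case (P). The bounded functions $g_\theta$ and $\partial_jg_\theta$ belong to $\cC$, so their seminorms $\gamma_n$ tend to $0$. This is uniform in $\theta$ by the Lipschitz property. It follows that $\varrho^{-2}\tau_n\to0$. By \eqref{e:fejer},
\begin{equation}\label{e:close}
\|\Gamma_\theta-\K(g_\theta)\|_2+\|\bar g_\theta-g_\theta\|_{n,2}+\|\nabla\bar g_\theta-\nabla g_\theta\|_{n,2}\le C\tau_n .
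\end{equation}
In both cases (E) and (P), $\limsup_n\mu_n(F>1/s)\to0$ as $s\to0$.

\begin{proof}[Proof of Lemma \ref{l:contrast}]
Since $\psi(x/y)\ge(x-y)^2/(2\max(x,y)^2)$, we have $\cD(\theta)\ge c\|\bar g_\theta-\bar g_0\|_{n,2}^2$. Put $\phi=f_\theta-f_0$. By Lemma \ref{l:sep}, $\|\phi\|_{n,1}\ge\|\K(\phi)\|_1\ge c_0|t|$.

In setting (ii), $\bar g_\theta-\bar g_0=\mathcal S\phi$, and
$$c_0^2|t|^2\le\|\K(\phi)\|_2^2=\langle\phi,\mathcal S\phi\rangle\le C|t|\,\|\mathcal S\phi\|_{n,2}.$$
In setting (i), \eqref{e:close} and \eqref{e:ui} give
$$\|\bar g_\theta-\bar g_0\|_{n,2}\ge s\int_{F\le1/s}|\phi|\dd\mu_n-C\tau_n|t|\ge|t|\Big(s\big(c_0-\eta-M\mu_n(F>1/s)\big)-C\tau_n\Big),$$
and we choose $\eta=c_0/4$ and then $s$ small. In both settings $\cD(\theta)\ge c|t|^2$.

For $|t|\le c\varrho$, we have $b_\theta/b_0-1=-t\cdot\bar h+O(\varrho^{-2}|t|^2)$ and $|\bar h|\le C/\varrho$. So
$$\cD(\theta)=t^TH_nt+O(\varrho^{-3}|t|^3).$$
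Letting $t\to0$ gives $H_n\ge cI$. Taking $t=u/\sqrt m$ gives the local expansion, because $\varrho^{-3}m^{-1/2}\le Cm^{-1/8}$.

Let $\zeta(\theta)$ be $Z_n^T\K(b_\theta)Z_n$ minus its expectation. As $\E I_n(Z_n,\cdot)=\bar g_0$,
$$\tilde L_n(\theta)-\tilde L_n(\theta_0)=-\frac m2\cD(\theta)-\frac12\big(\zeta(\theta)-\zeta(\theta_0)\big).$$
In particular $\sqrt m\tilde\Delta_n=-\frac12\nabla\zeta(\theta_0)$. Put $\mathcal R(\theta)=\zeta(\theta)-\zeta(\theta_0)-t\cdot\nabla\zeta(\theta_0)$. We have $|\nabla b_\theta-\nabla b_0|\le C\varrho^{-3}|t|$ and $\|\Gamma_0\|_\infty\le C$. By \eqref{e:chaos}, the $L^k$ norm of $\nabla\mathcal R(\theta)$ is at most $C\varrho^{-3}\sqrt m|t|$. By \eqref{e:morrey}, $\E\sup_{|t|\le r}|\mathcal R|\le C\varrho^{-3}\sqrt m\,r^2$. Summing over the $O(\log m)$ radii $r=2^j/\sqrt m$ gives
$$\E\sup_\Theta\frac{|\mathcal R(\theta)|}{1+m|t|^2}\le C\varrho^{-3}m^{-1/2}\log m\to0.\qedhere$$
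\end{proof}

\begin{proof}[Proof of Lemma \ref{l:score}]
Put $w_j=b_0\bar h_j$, so that $|w_j|\le C\varrho^{-2}$. Then
$$\tilde\Delta_{n,j}=\frac{Q(A_j)}{2\sqrt m},\qquad A_j=\Sigma_0^{1/2}\Pi^T\K(w_j)\Pi\Sigma_0^{1/2}.$$
By adjointness,
\begin{equation}\label{e:cross}
\tr A_jT_l=\tr\K(w_j)\partial_l\Gamma_0=\int w_j\,\partial_l\bar g_0\dd\mu_n=\int\bar h_j\bar h_l\dd\mu_n .
\end{equation}
Thus $\operatorname{Cov}(\tilde\Delta_n,\Delta_n)=H_n$.

In setting (ii), $\bar h$ and $\|A_j\|_\infty$ are bounded, so $H_n$ and $V_n$ are bounded. The joint covariance matrix of $(\tilde\Delta_n,\Delta_n)$ is positive semidefinite, so $V_n\ge H_nJ_n^{-1}H_n\ge cI$. Lyapunov's theorem gives the normal limit.

In setting (i), \eqref{e:close} shows that $\bar h$ is within $C\varrho^{-2}\tau_n\to0$, in $L^2(\mu_n)$, of
$$\frac{\nabla g_0}{g_0+\varepsilon_n}=h\,\frac{g_0}{g_0+\varepsilon_n}.$$
The distance from this function to $h$ is at most $\|h\ind_{g_0<s}\|_{n,2}+C\varepsilon_n/s$. Now $|h|^2$ is uniformly integrable, and
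$$\mu_n(g_0<s)\le\omega(\sqrt s)+\mu_n(F>1/\sqrt s).$$
Letting $n\to\infty$ and then $s\to0$ gives $\|\bar h-h\|_{n,2}\to0$. By Theorem \ref{t:formula}, $H_n-J_n\to0$.

Next, $|w_jg_0|\le|\bar h_j|+C\varrho^{-2}|g_0-\bar g_0|$. By \eqref{e:hom} and \eqref{e:close},
$$\|\K(w_j)\Gamma_0\|_2\le\|w_jg_0\|_{n,2}+C\varrho^{-2}\tau_n\le\|\bar h_j\|_{n,2}+o(1).$$
Since $\tr A_j^2=\tr(\K(w_j)\Gamma_0)^2\le\|\K(w_j)\Gamma_0\|_2^2$, identity \eqref{e:cross} yields
$$\E(\tilde\Delta_{n,j}-\Delta_{n,j})^2=\frac12\tr(A_j-T_j)^2\le(H_n)_{jj}-2(H_n)_{jj}+(J_n)_{jj}+o(1)\to0.\qedhere$$
\end{proof}

\end{document}
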